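\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{A short elementary proof of the sharp fractional\\
clique packing bound in clique-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Ma determined the best lower bound on the fractional $K_r$-packing
number of a $K_{M+1}$-free graph that is proportional to the excess over
the Tur\'an density. Their proof passes through Gram matrices and a
sampling lemma, and rests on Tinarrage's sharp approximate Carath\'eodory
theorem. We prove the full result by a short induction on $r$, using only
linear programming duality and Jensen's inequality. The argument also
determines the cases of equality when $M\ge r+2$.
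\end{abstract}

\section{Introduction}

A \emph{fractional $K_r$-packing} of a graph $G$ gives nonnegative weights
to the copies of $K_r$ so that every edge carries total weight at most $1$.
Let $\nu_r^*(G)$ be the largest total weight of such a packing. Put
\[
\rho_j=\frac{j-1}{2j},\qquad
\gamma_{r,M}=\min\Bigl\{1,\ \frac{2(M-1)}{r(M-r+1)}\Bigr\}.
\]

\begin{theorem}[He and Ma \cite{HM}]\label{thm:main}
Let $M\ge r\ge3$ be integers. Every $K_{M+1}$-free graph $G$ on $n\ge1$
vertices satisfies
\begin{equation}\label{eq:main}
\nu_r^*(G)\ge\gamma_{r,M}\bigl(e(G)-\rho_{r-1}n^2\bigr).
\end{equation}
For each pair $(r,M)$, the coefficient $\gamma_{r,M}$ is best possible.
\end{theorem}

\paragraph{Previous work.}
Balogh and Wigal \cite{BW} proved \eqref{eq:main} for arbitrary graphs with
the smaller coefficient $2/r$, and used it to settle a conjecture of
Gy\H{o}ri. For $M=r$, integer versions are due to Gy\H{o}ri and Keszegh
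\cite{GK} when $r=3$, and to Liu and Zeng \cite{LZ} for all $r$ and
large~$n$.

To our knowledge, the only previous proof of Theorem~\ref{thm:main} is the
one in \cite{HM}. It symmetrizes the graph, fixes a fractional cover and
minimizes a quadratic form. After a separate argument for at most $r$
parts, the second-order conditions at the minimum give a Gram matrix of
unit vectors. A sampling lemma with prescribed marginals then produces $r$
of these vectors with a short sum. That lemma is deduced by convex analysis
from the rounding inequality behind Tinarrage's sharp approximate
Carath\'eodory theorem \cite[Lemma~7]{T}. Pinasco \cite{P} has given a more
direct proof of the rounding inequality, and also proves the sampling
lemma. His proof still optimizes jointly over vectors and coefficients,
applies a separation theorem, and determines the covariance of the
resulting distribution.

\paragraph{What is new.}
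We prove Theorem~\ref{thm:main} in full without vectors, second-order
conditions or any rounding theorem. At an extremal weighting of the
vertices, we apply induction on $r$ at \emph{every} vertex, complete one
square, and average the resulting inequalities. This takes about a page
(Section~\ref{sec:ineq}), and Theorem~\ref{thm:main} follows at once
(Section~\ref{sec:main}). Since $\gamma_{r,M}\ge2/r$, it also reproves the
Balogh--Wigal inequality. As a by-product, Section~\ref{sec:eq} classifies
the equality cases for $M\ge r+2$, which were left open in \cite{HM}.

\paragraph{Ideas taken from elsewhere.}
Fixing a cover and optimizing a quadratic form over a simplex is as in
\cite{HM}. The reduction to a clique is the argument of Motzkin and Straus
\cite{MS}. The weights $w'$ in Step~2 are a dual form of the extension of
$K_{r-1}$-packings to $K_r$-packings, which Balogh and Wigal \cite{BW}
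apply to the largest part of a multipartite graph. The general plan of
combining first-order conditions with induction in neighbourhoods appears
in Reiher's proof of the clique density theorem \cite{R}. No result of
these papers is assumed below.

\section{A weighted Tur\'an inequality}\label{sec:ineq}

In this section $k$ plays the role of $r-1$. Put
\[
c_{k,M}=\frac{(k+1)(M-k)}{2(M-1)}.
\]

\begin{proposition}\label{prop}
Let $k\ge1$ and $M\ge k+2$ be integers. Let $G$ be a $K_{M+1}$-free graph
with edge weights $w_{ij}\ge0$ such that every copy of $K_{k+1}$ has total
weight at least $c_{k,M}$. Then every $x\in\mathbb R_{\ge0}^{V(G)}$
satisfies
\begin{equation}\label{eq:prop}
F(x):=2\sum_{ij\in E(G)}(1-w_{ij})x_ix_j
\le\Bigl(1-\frac1k\Bigr)\Bigl(\sum_i x_i\Bigr)^2 .
\end{equation}
\end{proposition}

When $G$ is complete, \eqref{eq:prop} can be rewritten as
\begin{equation}\label{eq:complete}
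2\sum_{i<j}w_{ij}x_ix_j\ge\frac1k\Bigl(\sum_i x_i\Bigr)^2-\sum_i x_i^2 .
\end{equation}

\begin{proof}
We use induction on $k$, for all $M$ at once. If $k=1$, every edge has
weight at least $c_{1,M}=1$, so $F(x)\le0$. Now let $k\ge2$, and put
\[
h=M-k\ge2,\qquad \eps=\frac{h-2}{k(M-1)}\ge0,
\qquad\text{so that}\qquad
\frac{c_{k,M}}{c_{k-1,M-1}}=\frac{(k+1)(M-2)}{k(M-1)}=1+\eps .
\]
Suppose that \eqref{eq:prop} fails. By homogeneity, the maximum of $F$ on
the simplex $\{x\ge0:\sum_i x_i=k\}$ exceeds $k(k-1)$.

\medskip\noindent\textbf{Step 1: an extremal point.}
Choose a maximizer $x$ whose support $S$ is smallest. If two vertices of
$S$ were nonadjacent, $F$ would be affine along the segment on which mass
moves between them. Both endpoints of that segment would then be
maximizers with smaller support. So $S$ is a clique, and $|S|\le M$.
From now on all indices lie in $S$, and $w_{ii}=0$. Define
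\[
s_i=\sum_j w_{ij}x_j,\qquad y_i=1-x_i,\qquad
D=\sum_i x_iy_i=k-\sum_i x_i^2 .
\]
By maximality, the numbers $\frac12\,\partial F/\partial x_i=k-x_i-s_i$ are
all equal for $i\in S$. Since $\sum_i x_i(k-x_i-s_i)=F(x)$, their common
value is $F(x)/k>k-1$. That is,
\begin{equation}\label{eq:first}
0\le s_i<y_i\qquad(i\in S).
\end{equation}
As $|S|\le M$, we have $\sum_i x_i^2\ge k^2/M$ and
$\sum_i y_i=|S|-k\le h$. Hence
\begin{equation}\label{eq:sums}
0\le\sum_i x_is_i<D\le\frac{kh}{M},\qquad \sum_i s_i\le h .
\end{equation}

\medskip\noindent\textbf{Step 2: induction at a vertex.}
Fix $v\in S$. On the complete graph with vertex set $S\setminus\{v\}$,
which is $K_M$-free, define
\[
w'_{ij}=w_{ij}+\frac{w_{vi}+w_{vj}}{k-1}.
\]
The $w'$-weight of a $k$-clique $T$ equals the $w$-weight of $T\cup\{v\}$,
so it is at least $(1+\eps)c_{k-1,M-1}$. The induction hypothesis for
$(k-1,M-1)$ therefore applies to $w'/(1+\eps)$. In the form
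\eqref{eq:complete}, it gives
\[
2\sum_{\substack{i<j\\ i,j\ne v}}w'_{ij}x_ix_j
\ge(1+\eps)\Bigl(\frac{(k-x_v)^2}{k-1}-(k-D-x_v^2)\Bigr)
=(1+\eps)\Bigl(D+\frac{ky_v^2}{k-1}\Bigr).
\]
By the definition of $w'$, the left side equals
\[
\sum_i x_is_i-2x_vs_v+\frac2{k-1}\sum_j w_{vj}x_j(k-x_v-x_j)
=\sum_i x_is_i+\frac2{k-1}\sum_j w_{vj}x_j(ky_v-x_j).
\]
Using $\sum_i x_is_i<D$ and multiplying by $k-1$, we obtain
\begin{equation}\label{eq:link}
2\sum_j w_{vj}x_j(ky_v-x_j)>(1+\eps)ky_v^2+\eps(k-1)D .
\end{equation}

\medskip\noindent\textbf{Step 3: averaging.}
The inequality $(x_j-ky_v/h)^2\ge0$ says that
\[
x_j(ky_v-x_j)\le\Bigl(1-\frac2h\Bigr)ky_vx_j+\frac{k^2y_v^2}{h^2}.
\]
Insert this into \eqref{eq:link}, use $s_v\le y_v$ and $h\ge2$, and divide
by $ky_v^2>0$. Writing $d_v=\sum_j w_{vj}$, we get
\begin{equation}\label{eq:vertex}
2-\frac4h+\frac{2k}{h^2}\,d_v>1+\eps+\eps(k-1)\,\frac{D}{ky_v^2}.
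\end{equation}
Now average over $v\in S$ with weights $x_v/k$, and write $\E$ for this
average. Then $\E\,y_v=D/k$. By \eqref{eq:sums} and the convexity of
$t\mapsto t^{-2}$ on $(0,\infty)$,
\begin{equation}\label{eq:means}
\E\,d_v=\frac1k\sum_j s_j\le\frac hk,\qquad
\E\,\frac{D}{ky_v^2}\ge\frac{D}{k(\E\,y_v)^2}=\frac kD\ge\frac Mh .
\end{equation}
Since $h+(k-1)M=k(M-1)$, the average of \eqref{eq:vertex} yields
\[
2-\frac2h>1+\eps\,\frac{h+(k-1)M}{h}=1+\frac{h-2}{h}=2-\frac2h,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The identity $r(M-r+1)-2(M-1)=(r-2)(M-r-1)$ shows that
$\gamma_{r,r}=\gamma_{r,r+1}=1$, and that $\gamma_{r,M}=1/c_{r-1,M}$ for
$M\ge r+1$.

\paragraph{The inequality.}
A $K_{r+1}$-free graph is $K_{r+2}$-free, so we may assume $M\ge r+1$. By
linear programming duality, there are edge weights $z_{ij}\ge0$ with sum
$\nu_r^*(G)$ such that every $K_r$ has total weight at least $1$. Apply
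Proposition~\ref{prop} with $k=r-1$, $w=z/\gamma_{r,M}$ and
$x=(1,\dots,1)$. It gives
$e(G)-\nu_r^*(G)/\gamma_{r,M}\le\rho_{r-1}n^2$, which is \eqref{eq:main}.

\paragraph{Sharpness.}
We use the examples of \cite{HM}. For $M\ge r+1$, let $G$ be complete
$M$-partite with equal parts. Then
\[
e(G)-\rho_{r-1}n^2=\frac{(M-r+1)n^2}{2M(r-1)}>0,\qquad
\nu_r^*(G)\le\frac{e(G)}{\binom r2}=\frac{(M-1)n^2}{Mr(r-1)},
\]
and the second value is $\gamma_{r,M}$ times the first. For $M=r$, take the
complete $(r-1)$-partite graph with parts of size $2t$, and add a copy of
$K_{t,t}$ inside one part. The resulting graph $G$ is $r$-partite and has
$\rho_{r-1}n^2+t^2$ edges. Every $K_r$ uses one of the $t^2$ added edges,
so $\nu_r^*(G)\le t^2$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{A by-product: the cases of equality}\label{sec:eq}

\begin{theorem}
Let $r\ge3$ and $M\ge r+2$. A $K_{M+1}$-free graph $G$ on $n\ge1$ vertices
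attains equality in \eqref{eq:main} if and only if it is a complete
multipartite graph with exactly $r-1$ or exactly $M$ parts, all of the
same size.
\end{theorem}

\begin{proof}
With $r-1$ equal parts, both sides of \eqref{eq:main} vanish. With $M$
equal parts, equality follows from Section~\ref{sec:main}.

Conversely, suppose that $G$ attains equality. We use the equality case of
Tur\'an's theorem: a $K_{j+1}$-free graph with $n$ vertices and $\rho_jn^2$
edges is complete $j$-partite with equal parts. If $G$ is $K_r$-free, then
$\nu_r^*(G)=0$, so $e(G)=\rho_{r-1}n^2$ and we are done. Suppose then that
$G$ contains $K_r$. We must show that $e(G)=\rho_Mn^2$.

Take $k=r-1$ and $w$ as in Section~\ref{sec:main}. Note that $\eps>0$,
because $M\ge k+3$. The maximum of $F$ on $\{x\ge0:\sum_i x_i=k\}$ is
$k(k-1)$, and the constant vector attains it. Put
$L(x)=2\sum_{ij\in E(G)}x_ix_j$. It suffices to prove the following claim
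and apply it to the constant vector.
\begin{quote}
\emph{If the support $S$ of a maximizer $x$ contains $K_r$, then $S$
contains $K_M$ and $L(x)=(1-1/M)k^2$.}
\end{quote}
We use induction on $|S|$. Suppose first that $S$ is a clique. The
derivative computation in Step~1 now gives $0\le s_i=y_i$, and $D>0$
because $|S|>k$. Step~2 gives \eqref{eq:link} with $\ge$ in place of $>$.
Its right side is positive, so $y_v>0$ for every $v\in S$. Step~3 therefore
applies with $\ge$ in place of $>$. Since $\eps>0$, it still ends in a
contradiction unless $k/D=M/h$ in \eqref{eq:means}. Thus
$\sum_i x_i^2=k^2/M$, which gives $|S|=M$ and $L(x)=k^2-k^2/M$.

Now suppose that $i,j\in S$ are distinct and nonadjacent. Both $F$ and $L$
are affine on the segment on which mass moves between $i$ and $j$. Its
endpoints are therefore maximizers, with supports $S\setminus\{i\}$ and
$S\setminus\{j\}$. One of these supports contains $K_r$, and hence $K_M$ by
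induction. The other then contains $K_{M-1}$, and so $K_r$. By induction,
$L=(1-1/M)k^2$ at both endpoints, and hence at $x$.
\end{proof}

The condition $M\ge r+2$ is needed: the second example of
Section~\ref{sec:main} attains equality for both $M=r$ and $M=r+1$.

\begin{thebibliography}{9}

\bibitem{BW} J.~Balogh and M.~C.~Wigal,
\emph{Packing edge disjoint cliques in graphs}, arXiv:2502.16683.

\bibitem{GK} E.~Gy\H{o}ri and B.~Keszegh,
\emph{On the number of edge-disjoint triangles in $K_4$-free graphs},
arXiv:1506.03306.

\bibitem{HM} J.~He and F.~Ma,
\emph{Sharp fractional clique packings in clique-free graphs},
arXiv:2611.41062.

\bibitem{LZ} Z.~Liu and Q.~Zeng,
\emph{On the number of edge-disjoint $K_r$ in $K_{r+1}$-free graphs},
arXiv:2611.26669.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus,
\emph{Maxima for graphs and a new proof of a theorem of Tur\'an},
Canad. J. Math. 17 (1965), 533--540.

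\bibitem{P} D.~Pinasco,
\emph{Small subset sums in Euclidean space: the sharp constant and its
extremal families}, arXiv:2611.39059.

\bibitem{R} C.~Reiher,
\emph{The clique density theorem}, Ann. of Math. 184 (2016), 683--707;
arXiv:1212.2454.

\bibitem{T} R.~Tinarrage,
\emph{Sharp approximate Carath\'eodory theorem and application to iterated
Delaunay refinement}, arXiv:2606.25854.

\end{thebibliography}
\end{document}
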